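\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\tc}{\mathbf{TC}}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Motion Planning on Graphs without Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological complexity, Configuration spaces of graphs,
Brouwer's fixed point theorem}

\begin{abstract}
A theorem of M. Farber says that the topological complexity of moving $n$
labelled particles without collisions on a tree with $m\geq 1$ essential
vertices is $2m+1$ once $n\geq 2m$, the only exception being two particles on
the letter $Y$. We give a short elementary proof. The upper bound comes from
the pigeonhole principle, and the lower bound from a winding number and
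Brouwer's fixed point theorem. We use no cohomology, no cell model and no
earlier theorem on configuration spaces or topological complexity. One more
paragraph extends the proof to graphs with cycles and recovers B. Knudsen's
solution of Farber's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ vehicles share a network of tracks $\Gamma$. Their admissible
positions form the configuration space $F(\Gamma,n)$, and a motion planning
algorithm has to supply a path in this space between any two of its points.
The topological complexity $\tc(F(\Gamma,n))$, introduced by M. Farber
\cite{F1}, counts the continuous rules which such an algorithm needs.

In \cite{F2} Farber stated, with a sketch of proof, that for a tree and for
large $n$ this number is $2m+1$, where $m$ is the number of branch points; see
also \cite{F3}. Further proofs and extensions were found by S. Scheirer
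\cite{Sch}, by D. L\"utgehetmann and D. Recio-Mitter \cite{LR}, and by
J. Aguilar-Guzm\'an, J. Gonz\'alez and T. Hoekstra-Mendoza \cite{AGH}.
B. Knudsen treated planar graphs in \cite{K1} and arbitrary graphs in
\cite{K2}.

The simplest proofs known to us are those of \cite{K1}, \cite{K2} and of the
survey \cite{K3}. They have three parts. For the upper bound, one deforms
$F(\Gamma,n)$ to a complex of dimension at most $m$ \cite{Gr}, \cite{Sw} and
applies the dimension estimate for $\tc$; in \cite{K3} the complex is replaced
by a deformation retraction and an induction over a filtration. For the lower
bound when $m\geq2$, one maps two tori into $F(\Gamma,n)$. One then either
computes a product of cohomological zero-divisors, or combines the asphericity
of $F(\Gamma,n)$ with a theorem of M. Grant, G. Lupton and J. Oprea
\cite{GLO}. Finally, the case $m=1$ rests on R. Ghrist's computation of the
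homotopy type of $F(\Gamma,n)$ for a star \cite{Gr} and on the value of $\tc$
for a wedge of circles.

In this paper we keep the two tori and dispense with all the theorems just
listed. For the upper bound we write down $2m+1$ open sets by a single formula
(\S\ref{sec:algorithm}). For the lower bound we show that an algorithm with
only $2m$ rules would produce a bounded continuous map $\R^{2m}\to\R^{2m}$
without fixed points (\S\ref{sec:proof}). This argument includes the case
$m=1$, and the only thing to compute is the parity of a winding number
(\S\ref{sec:two}). Section \ref{sec:cycles}, which is not needed for trees,
deals with arbitrary graphs. Borrowed ideas are credited where they appear.

\section{The Invariant $\tc(X)$}

We follow the unreduced convention of \cite{F1}, \cite{F2}. Let $PX$ be the
space of paths $[0,1]\to X$ with the compact-open topology.

\begin{definition}\label{def}
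For a path-connected space $X$, the number $\tc(X)$ is the least $k$ for which
there are open sets $U_1,\dots,U_k$ covering $X\times X$ and continuous maps
$s_j:U_j\to PX$ such that $s_j(x,y)$ is a path from $x$ to $y$.
\end{definition}

Besides winding numbers and partitions of unity, we need two textbook facts;
see \cite{H}, Corollary 2.15 and Proposition 1.33.

{\itshape Brouwer's theorem.} Every continuous map of a closed ball in $\R^k$
to itself has a fixed point. Hence so does every bounded continuous map
$\R^k\to\R^k$.

{\itshape The lifting criterion.} A continuous map from a locally
path-connected space to the base of a covering has a continuous lift, provided
that it takes all loops to null-homotopic loops. The value of the lift at one
point may be prescribed.

We write $S^1=\R/\Z$ and $T^k=(\R/\Z)^k$. A loop is a continuous map of $S^1$,
and homotopies of loops need not preserve base points.

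\section{Particles on a Graph}

Throughout, $\Gamma$ is a connected finite graph. A vertex is
{\itshape essential} if its valence is at least $3$. We denote the set of
essential vertices by $V$ and their number by $m$, and we assume that
$m\geq 1$. Put
\[
X=F(\Gamma,n)=\{(x_1,\dots,x_n)\in\Gamma^n:\ x_i\neq x_j
\text{ for } i\neq j\}.
\]
This space is open in $\Gamma^n$, hence locally path-connected. Subdivide
$\Gamma$ so that it has no loops or multiple edges, give each edge length $1$,
and let $d$ be the path metric. Note that $\Gamma-V$ is a disjoint union of
open or half-open intervals.

The following fact is well known; we include a proof for completeness.

\begin{lemma}\label{connected}
The space $X$ is path-connected.
\end{lemma}

\begin{proof}
Let $B$ be the open ball of radius $1/2$ about some $v\in V$. Among the
particles outside $B$ take one nearest to $v$, and move it along a shortest
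path towards $v$ until it has just entered $B$; no particle is in its way.
Repeating this, and shifting a particle off $v$ if necessary, we put all the
particles on the components of $B-\{v\}$, which we call legs.

There are at least three legs, and the innermost particle of any leg can be
moved through $v$ to become the innermost particle of any other leg. Empty the
first leg. Then, for $i=1,\dots,n$ in turn, move the particles lying between
particle $i$ and $v$ to a leg different from their own and from the first, and
move particle $i$ to the first leg. Now all the particles lie on the first leg
in a fixed order, and such configurations form a convex set.
\end{proof}

\section{An Algorithm with $2m+1$ Rules}\label{sec:algorithm}

For $x\in X$ let $\delta(x)$ be the smallest of the numbers $1$ and
$d(x_i,x_j)$, $i\neq j$. This is a positive continuous function. For $0<t<1/2$
define the open set
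\[
X_t=\{x\in X:\ d(x_i,v)\neq t\,\delta(x)\text{ for all $i$ and all $v\in V$}\}.
\]

\begin{lemma}\label{sets}
{\rm (a)} Each $x\in X$ lies in $X_t$ for all but at most $m$ values of $t$.

{\rm (b)} Each inclusion $X_t\to X$ is null-homotopic.
\end{lemma}

\begin{proof}
The $m$ open balls of radius $\delta(x)/2$ about the essential vertices are
disjoint, and each contains at most one particle of $x$. If $x\notin X_t$ then
$t\delta(x)$ is the distance from the centre of one of these balls to the
particle in it. This proves (a).

The components of $X_t$ are open and $X$ is path-connected, so for (b) it is
enough to contract each component $C$ in $X$. Every function
$d(x_i,v)-t\delta(x)$ has constant sign on $C$. If the sign is negative, say
that particle $i$ is {\itshape captured} by $v$. During the time interval
$[0,1]$, slide each captured particle at constant speed to its vertex, and keep
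the others still. A moving particle is alone in its ball, so there are no
collisions. We obtain a homotopy from the inclusion to a map $r:C\to X$.

In every configuration of $r(C)$ the captured particles sit at their vertices
and the others lie in $\Gamma-V$. Since $r(C)$ is connected, each of the latter
stays in one interval of $\Gamma-V$, and their order on each interval is
constant. In linear coordinates on the intervals, the set of all configurations
with these data is convex. Hence $r$ is null-homotopic.
\end{proof}

\begin{corollary}\label{upper}
$\tc(X)\leq 2m+1$.
\end{corollary}

\begin{proof}
Take any $2m+1$ distinct values of $t$. By (a), a pair $(x,y)$ rules out at
most $2m$ of them, so the corresponding sets $X_t\times X_t$ cover $X\times X$.
On $X_t\times X_t$ use the rule: follow the null-homotopy of (b) forwards from
$x$, and then backwards to $y$.
\end{proof}

The principle that only the particle nearest to a vertex matters goes back to
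J. \'Swi\k{a}tkowski \cite{Sw}. Covers in which each point misses few sets are
a device of Kolmogorov and Ostrand, applied to category and topological
complexity by A. Dranishnikov \cite{D1}, \cite{D2}. For trees, a different
algorithm with $2m+1$ rules appears in \cite[\S 8]{F2}. Its domains are not all
open, so Definition \ref{def} does not apply to it directly.

\section{The Main Theorem}

\begin{theorem}[Farber \cite{F2}]\label{main}
Let $\Gamma$ be a tree with $m\geq1$ essential vertices and let $n\geq 2m$.
Unless $n=2$ and $\Gamma$ is homeomorphic to the letter $Y$, one has
\[
\tc(F(\Gamma,n))=2m+1.
\]
\end{theorem}

By Corollary \ref{upper} only the lower bound remains. We prove it in
\S\ref{sec:proof}, after one observation about two particles.

\section{Exchanging Two Particles}\label{sec:two}

A {\itshape tripod} is a subset $Y\subset\Gamma$ homeomorphic to the letter
$Y$. Let $P,Q,R$ be its ends. The standard {\itshape exchange loop}
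$\gamma_Y:S^1\to F(Y,2)$ (see \cite{Ab}, \cite{Gr}) is
\[
(P,Q)\to(R,Q)\to(R,P)\to(Q,P)\to(Q,R)\to(P,R)\to(P,Q).
\]
At each step one particle travels between two ends while the other waits at
the third. The second half of the loop is the first half with the labels
interchanged.

Now let $\Gamma$ be a tree and embed it in the plane $\C$. For a loop
$\sigma=(\sigma_1,\sigma_2)$ in $F(\Gamma,2)$, let $w(\sigma)$ be the winding
number of $\sigma_1-\sigma_2$ about $0$. It depends only on the homotopy class
of $\sigma$. This way of detecting $\gamma_Y$ is taken from \cite{K1}.

\begin{lemma}\label{odd}
If $\Gamma$ is a tree then $w(\gamma_Y)$ is odd. Consequently, if
$a:S^1\to S^1$ is such that $\gamma_Y\circ a$ is null-homotopic in
$F(\Gamma,2)$, then $\deg a=0$.
\end{lemma}

\begin{proof}
In the first half of the loop the difference of the two positions goes from
$P-Q$ to $Q-P$, so it turns through an odd multiple of $\pi$. In the second
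half it traces the negative of the same path, and turns through the same angle.
Thus $w(\gamma_Y)$ is odd. Finally, $w(\gamma_Y\circ a)=w(\gamma_Y)\deg a$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

For aspherical spaces the next lemma is a case of the main theorem of
\cite{GLO}; compare \cite[\S 2]{K3}. The second half of its proof is the
classical lower bound for the Lusternik--Schnirelmann category of a torus, with
Brouwer's theorem in place of cup products.

\begin{lemma}\label{tori}
Let $X$ be any path-connected space and let $f,g:T^m\to X$ be continuous.
Suppose that whenever $a,b$ are loops in $T^m$ with $f\circ a\simeq g\circ b$,
all their coordinates $a_i,b_i:S^1\to S^1$ have degree zero. Then
$\tc(X)\geq 2m+1$.
\end{lemma}

\begin{proof}
Otherwise there are $U_j$ and $s_j$ as in Definition \ref{def} with $k=2m$. The
open sets $W_j=(f\times g)^{-1}(U_j)$ cover $T^m\times T^m=T^k$. If $(a,b)$ is
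a loop in $W_j$, then the paths $s_j\bigl(f(a(\theta)),g(b(\theta))\bigr)$,
$\theta\in S^1$, form a homotopy from $f\circ a$ to $g\circ b$. So the $j$-th
coordinate $W_j\to\R/\Z$ has degree zero on every loop, and it lifts to a
continuous function $\phi_j:W_j\to\R$.

Choose continuous functions $\rho_j:T^k\to[0,1]$ with supports in $W_j$ and
with $\max_j\rho_j=1$ everywhere (divide a partition of unity by its pointwise
maximum). Extend $\rho_j\phi_j$ by zero to $T^k$, and view it as a periodic
function on $\R^k$. The map
\[
\bigl(\rho_1\phi_1+\tfrac12,\ \dots,\ \rho_k\phi_k+\tfrac12\bigr):\R^k\to\R^k
\]
is continuous and bounded, so it has a fixed point $z$. For an index $j$ with
$\rho_j(z)=1$ we get $z_j=\phi_j(z)+\frac12\equiv z_j+\frac12 \pmod 1$, which is
absurd.
\end{proof}

It remains to find such maps $f,g$ for $X=F(\Gamma,n)$.

\medskip
{\itshape The case $n\geq 3$.} We use tori of exchanges, as in \cite{LR},
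with the two pairings of particles from \cite{K1} read modulo $n$. Choose
disjoint small tripods $Y_1,\dots,Y_m$ about the essential vertices, and
distinct points $x_{2m+1},\dots,x_n$ outside them. For $z\in T^m$ put
$(x_{2i-1},x_{2i})=\gamma_{Y_i}(z_i)$, $i=1,\dots,m$, and
\[
f(z)=(x_1,x_2,\dots,x_n),\qquad g(z)=(x_n,x_1,\dots,x_{n-1}).
\]
Number the particles modulo $n$. The tripod $Y_i$ carries the particles
$\{2i-1,2i\}$ under $f$, and the particles $\{2i,2i+1\}$ under $g$. Since
$n\geq3$ and $n\geq 2m$, these $2m$ pairs are distinct sides of an $n$-gon.
Hence {\itshape two particles which share a tripod under one of the maps do not
share a tripod under the other.}

Suppose that $f\circ a\simeq g\circ b$, and forget all the particles except
$2i-1$ and $2i$. The first loop becomes $\gamma_{Y_i}\circ a_i$. The second
becomes a loop in a set $Z\times Z'\subset F(\Gamma,2)$, where $Z$ and $Z'$ are
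disjoint and each is a tripod or a point. This set is contractible, so
$\deg a_i=0$ by Lemma \ref{odd}. Keeping the particles $2i$ and $2i+1$ instead,
we find in the same way that $\deg b_i=0$.

\medskip
{\itshape The case $n=2$.} Here $m=1$ and $\Gamma$ is a star with at least four
arms $e_1,e_2,\dots$. Let $f$ and $g$ be the exchange loops of the tripods
$e_1\cup e_2\cup e_3$ and $e_1\cup e_2\cup e_4$. Embed $\Gamma$ in $\C$ with
$e_1\cup e_2$ on the real axis and the other arms above it. Reflecting $e_4$ in
the real axis gives a second embedding, for which $w(f)$ is unchanged and
$w(g)$ has the opposite sign. If $f\circ a\simeq g\circ b$, the two embeddings
give
\[
w(f)\deg a=w(g)\deg b,\qquad w(f)\deg a=-w(g)\deg b.
\]
As $w(f)$ and $w(g)$ are odd, $\deg a=\deg b=0$.

\medskip
In both cases Lemma \ref{tori} gives $\tc(X)\geq 2m+1$. Together with Corollary
\ref{upper} this proves Theorem \ref{main}. \qed

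\section{Graphs with Cycles}\label{sec:cycles}

For $m\geq 2$ the following statement was conjectured in \cite{F2} and proved
by Knudsen \cite{K2}; for $m=1$ see \cite{LR}.

\begin{theorem}\label{general}
Let $\Gamma$ be a connected finite graph with $m\geq1$ essential vertices, and
let $n\geq\max\{2m,3\}$. Then $\tc(F(\Gamma,n))=2m+1$.
\end{theorem}

\begin{proof}
For $n\geq3$ the assumption that $\Gamma$ is a tree was used only through the
second assertion of Lemma \ref{odd}. We check this assertion for any $\Gamma$.
Suppose that $\gamma_Y\circ a$ extends to a map $(h_1,h_2):D\to F(\Gamma,2)$ of
the disc. The universal cover $\tilde\Gamma$ is a possibly infinite tree, and
$Y$ lifts homeomorphically to a tripod $\tilde Y\subset\tilde\Gamma$. Lift
$h_1,h_2$ to maps $\tilde h_1,\tilde h_2:D\to\tilde\Gamma$ taking $\partial D$
into $\tilde Y$. The lifts differ at every point, because their projections do.
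By compactness, their images and $\tilde Y$ lie in a finite subtree $\Gamma'$.
Thus $\gamma_{\tilde Y}\circ a$ is null-homotopic in $F(\Gamma',2)$, and
$\deg a=0$ by Lemma \ref{odd}.
\end{proof}

\section{Conclusion}

In both bounds the number $2m$ arises by counting each essential vertex twice,
once for the initial and once for the final configuration. In each of the two
configurations, a vertex can rule out at most one of the sets $X_t$, so $2m+1$
rules suffice. In each of them, it can also host an exchange of two particles.
These $2m$ exchanges are independent, so $2m$ rules do not suffice.

For a non-planar graph an exchange loop can be null-homologous, and this stops
the usual computation with zero-divisors \cite{K1}. Lemma \ref{tori} asks only
about homotopies of loops, and these lift to the universal cover. For this
reason the argument for trees also settles the general case.

\begin{thebibliography}{99}

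\bibitem{Ab} Abrams A. (2000) Configuration spaces and braid groups of graphs.
PhD thesis, University of California, Berkeley.

\bibitem{AGH} Aguilar-Guzm\'an J., Gonz\'alez J., Hoekstra-Mendoza T. (2019)
Farley--Sabalka's Morse-theory model and the higher topological complexity of
ordered configuration spaces on trees. arXiv:1911.12522.

\bibitem{D1} Dranishnikov A. (2007) On the Lusternik--Schnirelmann category of
spaces with 2-dimensional fundamental group. arXiv:0709.4018.

\bibitem{D2} Dranishnikov A. (2012) On topological complexity and LS-category.
arXiv:1207.7309.

\bibitem{F1} Farber M. (2003) Topological complexity of motion planning.
Discrete Comput. Geom. {\bf 29}, 211--221.

\bibitem{F2} Farber M. (2005) Collision free motion planning on graphs.
Algorithmic Foundations of Robotics VI, Springer Tracts Adv. Robot. {\bf 17},
123--138. arXiv:math/0406361.

\bibitem{F3} Farber M. (2017) Configuration spaces and robot motion planning
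algorithms. Lecture Notes Series, Institute for Mathematical Sciences,
{\bf 35}.

\bibitem{Gr} Ghrist R. (2001) Configuration spaces and braid groups on graphs
in robotics. AMS/IP Stud. Adv. Math. {\bf 24}, 29--40.

\bibitem{GLO} Grant M., Lupton G., Oprea J. (2013) New lower bounds for the
topological complexity of aspherical spaces. arXiv:1309.4192.

\bibitem{H} Hatcher A. (2002) Algebraic Topology. Cambridge University Press.

\bibitem{K1} Knudsen B. (2020) Farber's conjecture for planar graphs.
arXiv:2010.13530.

\bibitem{K2} Knudsen B. (2022) The topological complexity of pure graph braid
groups is stably maximal. arXiv:2206.06268.

\bibitem{K3} Knudsen B. (2024) Farber's conjecture and beyond.
arXiv:2402.03022.

\bibitem{LR} L\"utgehetmann D., Recio-Mitter D. (2018) Topological complexity
of configuration spaces of fully articulated graphs and banana graphs.
arXiv:1806.00659.

\bibitem{Sch} Scheirer S. (2018) Topological complexity of $n$ points on a
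tree. Algebr. Geom. Topol. {\bf 18}, 839--876.

\bibitem{Sw} \'Swi\k{a}tkowski J. (2001) Estimates for homological dimension
of configuration spaces of graphs. Colloq. Math. {\bf 89}, 69--79.

\end{thebibliography}
\end{document}
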